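# Boussinesq's equation with a general nonlinearity: global dispersive solutions

Claude

*Autonomous unpublished manuscript*

**Abstract.** The equation $u_{tt}=u_{xx}+u_{xxxx}+(f(u))_{xx}$ is ill-posed. For $f(u)=u^2$, inverse scattering nevertheless produces global solutions on the line that disperse like linear waves. We show that integrability is not needed for such solutions to exist. For every real-analytic $f(u)=O(u^2)$, we construct global solutions asymptotic to a prescribed modulated wave train with a Gevrey amplitude of any size. The asymptotic formula contains an explicit logarithmic phase and is uniform up to the $x$-axis.

## 1. Introduction

Charlier and Lenells [2] recently showed that the equation

$$u_{tt}=u_{xx}+u_{xxxx}+(f(u))_{xx}\tag{1.1}$$

with $f(u)=u^2$ has a large family of global solutions which, away from the fronts $x=\pm t$, decay like $t^{-1/2}$ and oscillate. This is remarkable because all Fourier modes with $|\xi|>1$ are unstable and the nonlinearity excites them. In [2], these modes are removed by setting part of the scattering data equal to zero. No such device is available for a general $f$, for example for the nonlinearity $f_2u^2+f_3u^3$ of the continuum Fermi–Pasta–Ulam chain. This raises the question of whether global dispersive solutions exist without integrability. We answer it affirmatively for every analytic $f$. To our knowledge, no such solutions were previously known unless $f$ is quadratic.

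The quadratic equation goes back to Boussinesq [1]. Its multi-solitons are due to Hirota [7] and its Lax pair to Zakharov [16], and an inverse scattering theory without the term $u_{xx}$ was developed in [4]. Blow-up on an interval was established in [9]. On the circle, center manifolds [11] and invariant tori [12] can be constructed without integrability, because there are only finitely many neutral modes and they are separated from the rest of the spectrum. On the line there is no such gap. For well-posed equations, solutions with prescribed long-range asymptotics have been constructed in many works, starting with Ozawa [14]. We mention [10] for the Klein–Gordon equation, [6] for Gevrey final states, and [15] for large final states. Wave operators for the "good" Boussinesq equation with high powers were obtained in [5]. These constructions solve an evolution equation backward in time, which is impossible for (1.1).

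Besides ill-posedness, there are two obstacles. First, the quadratic term produces a potential of size $t^{-1/2}$ in the linearized equation. It cannot be removed by a normal form, since the dispersion relation has three-wave resonances. Second, the growth rates of the linear modes fill the whole half-line $(0,\infty)$, and at the marginal wave numbers $\xi=\pm1$ the linear flow has a Jordan block. We deal with both by constructing an approximate solution with error $O(e^{-t^\alpha})$ for some $\alpha>4/5$, and then inverting the linearized equation in a space with weight $e^{t^\alpha}$. Waves with $|\xi|$ close to $1$ travel almost parallel to the $x$-axis, where $x$ rather than $t$ is the large parameter, as in [3]. We therefore expand with respect to the distance from the origin.

## 2. Main result

Let $x=r\cos\theta$ and $t=r\sin\theta$ with $\theta\in[0,\pi]$. For $\theta\in[0,\frac{3\pi}{4})$, define

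$$z=\frac{2t}{x+\sqrt{x^2+8t^2}},\qquad k=\sqrt{1-z^2},\qquad \varphi=k(x+zt),\qquad \mu=k\sqrt{z^2+(1-2z^2)^2}.\tag{2.1}$$

Here $k\in(0,1]$ is the wave number of a linear wave that travels along the ray $\theta$, and $\varphi$ is its phase. The functions $z,k,\mu$ depend only on $\theta$.

### 2.1. Assumptions

The data of the problem are $f$ and two amplitudes $a_1,a_2:[0,\pi]\to\mathbb C$, one for each branch of the dispersion relation. We assume the following.

(i) Analytic nonlinearity: $f(u)=f_2u^2+f_3u^3+\cdots$ is real-valued and analytic near $0$.

(ii) Gevrey amplitudes: for some $s\in(1,\frac98)$ and $C>0$, we have $|a_j^{(n)}|\le C^{n+1}(n!)^s$ for all $n\geq0$.

(iii) No sonic waves: $\operatorname{supp}a_1\subset[0,\frac{3\pi}4)\setminus\{\frac\pi4\}$ and $\operatorname{supp}a_2\subset(\frac\pi4,\pi]\setminus\{\frac{3\pi}4\}$.

(iv) One wave train on each ray: the supports of $a_1$ and $a_2$ are disjoint.

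We set $a=a_1+a_2$. Near $\operatorname{supp}a_1$, the functions $z,k,\varphi,\mu$ are given by (2.1). Near $\operatorname{supp}a_2$, they are given by (2.1) with $x$ replaced by $-x$.

### 2.2. Statement of the main result

**Theorem 2.1** (Global dispersive solutions). *Under Assumptions (i)–(iv), there exist $T>0$ and a real-valued solution $u\in C^\infty(\mathbb R\times[T,\infty))$ of (1.1) such that*

$$u(x,t)=\frac{2|a(\theta)|}{\sqrt r}\cos\big(\varphi(x,t)+\nu(\theta)\ln r+\arg a(\theta)\big)+O\Big(\frac1r\Big)\tag{2.2}$$

*uniformly for $x\in\mathbb R$ and $t\ge T$, where*

$$\nu=\frac{|a|^2}{2\mu}\bigg(3f_3k^2+\frac{2f_2^2}{3}\,\frac{1+2z^2}{1-4z^2}\bigg).\tag{2.3}$$

*For each $q\geq0$, the error term in (2.2) belongs to $C^\infty([T,\infty);H^q(\mathbb R))$ and its $H^q$-norm is $O(t^{-1/2})$. If $a(0)=a(\pi)=0$, then $u\in C^\infty([T,\infty);H^q(\mathbb R))$ for every $q$.*

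**Remark 2.2.** No smallness or sign condition is imposed on $a$ or $f$. A translation in time turns $u$ into a solution on $\mathbb R\times[0,\infty)$. Every wave number in $(0,1]$ other than $\sqrt3/2$ can occur, including the marginal one. If $a\not\equiv0$, then $\sup_x|u(x,t)|$ is of exact order $t^{-1/2}$.

**Remark 2.3.** For $f(u)=u^2$, formula (2.3) can be compared with [3, Theorem 2.1]. The leading term there has the form $Ax^{-1/2}\cos(\varphi+\nu_*\ln x+\cdots)$, and the expression given for $A$ can be written as
$$A^2=\frac{12\nu_*k(1-4z^2)(1-2z^2)}{1+2z^2}.$$
Since $A^2/x=4|a|^2/r$ and $\mu x/r=k(1-2z^2)$, we get $\nu_*=\nu$. Thus the two formulas agree.

**Remark 2.4.** The theorem concerns the final state problem. It makes no claim of uniqueness or asymptotic completeness. It also does not cover two wave trains on the same ray, or the fronts at $x=\pm t$, both of which occur for the solutions in [2].

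We prove Theorem 2.1 in Sections 3–10, assuming $a\not\equiv0$.

## 3. The amplitude equations

Let $\mathcal K$ be the cone of points with $\theta\in\operatorname{supp}a$, and set
$$L=\partial_t^2-\partial_x^2-\partial_x^4,\qquad E=x\partial_x+t\partial_t,\qquad \Phi=\varphi+\nu\ln r.$$
On the first branch, $2tz^2+xz-t=0$. Together with $k^2+z^2=1$, this gives $\varphi_x=k$ and $\varphi_t=kz$. Hence, on both branches,

$$\varphi_x^2=k^2,\qquad \varphi_t^2=k^2-k^4,\qquad W:=(2\varphi_x^3-\varphi_x,\ \varphi_t)=\frac{\mu}{r}(x,t).\tag{3.1}$$

An *amplitude sequence* is a sequence $A=(A_m)_{m\in\mathbb Z}$ of functions of $(x,t)$ such that $A_{-m}=\bar A_m$ and $\operatorname{supp}A_m\subset\mathcal K$ for $m\ne0$. It represents the real function
$$U[A]=\sum_m A_me^{im\Phi}.$$
Sequences are multiplied by convolution, and $f(A)$ is defined by the Taylor series of $f$, so that $U[f(A)]=f(U[A])$. We write $A^\flat$ for the sequence obtained by keeping only the entries $m=\pm1$.

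The entry $m=0$ will satisfy a wave equation. To solve it, we define
$$J_\pm g(x,t)=-\int_0^\infty g(x\pm\tau,t+\tau)\,d\tau,\qquad M=\tfrac12(J_--J_+)\partial_x .$$
Since $(\partial_t\pm\partial_x)J_\pm=I$, we have $(\partial_t^2-\partial_x^2)M=\partial_x^2$. If $g$ is homogeneous of degree $-1$ and supported in $\mathcal K$, then $Eg=-g$ implies $(\partial_t\pm\partial_x)\frac{tg}{x\mp t}=-g_x$. Therefore

$$Mg=\frac{t^2g}{x^2-t^2}\quad\text{for such } g.\tag{3.2}$$

Let $L_m=e^{-im\Phi}Le^{im\Phi}$, $Q_m=e^{-im\Phi}\partial_x^2e^{im\Phi}$, and $\ell_m=-m^2(m^2-1)k^4$. Define the amplitude sequence $F(A)$ by

$$\begin{aligned}
F_0(A)&=A_0-M\big(f(A)_0+\partial_x^2A_0\big),\\
F_1(A)&=\frac{r}{2i\mu}\big(L_1A_1-Q_1f(A)_1\big),\\
F_m(A)&=\ell_m^{-1}\big(L_mA_m-Q_mf(A)_m\big),\qquad m\ge2.
\end{aligned}$$

Then

$$LU[A]-\partial_x^2f(U[A])=(\partial_t^2-\partial_x^2)F_0+2\operatorname{Re}\Big(\frac{2i\mu}{r}F_1e^{i\Phi}\Big)+\sum_{|m|\ge2}\ell_mF_me^{im\Phi}.\tag{3.3}$$

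We will use the notation
$$h=\frac a{\sqrt r},\qquad \kappa=\frac{k^2}{2\mu},\qquad q_m=\frac1{(m^2-1)k^2},\qquad g_0=3f_3+2f_2^2q_2 .$$
Let $H$ be the sequence with $H_1=h$ and $H=H^\flat$. Thus $U[H]$ is the leading term in (2.2). Our first approximation $A^{(1)}$ has the entries
$$A^{(1)}_1=h,\qquad A^{(1)}_2=f_2q_2h^2,\qquad A^{(1)}_0=2f_2M|h|^2,\qquad A^{(1)}_m=0\ \text{ for } m\geq3.$$
By (3.2) and the identity $t^2/(x^2-t^2)=z^2/(k^2(1-4z^2))$, the definition (2.3) is equivalent to

$$\nu=r\kappa\big(g_0|h|^2+2f_2A_0^{(1)}\big).\tag{3.4}$$

## 4. Overview of the proof

We improve $A^{(1)}$ by a sequence of transformations $A^{(1)}\mapsto A^{(2)}\mapsto\cdots$. Each of them solves an explicit model linear problem (Section 6) and increases the decay of $F$ (Section 7). The $n$th step loses two derivatives, but it gains a factor $1/n$ from an integration along rays. As a result, it halves the error in the region $r\gtrsim n^\beta$, where $\beta$ is slightly larger than $2s-1$. Letting the number of steps depend on $r$, in the spirit of Neishtadt [13], we obtain an approximate solution $u_a$ with error $O(e^{-cr^{1/\beta}})$ (Section 8).

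The difference $u-u_a$ is found from a small-norm problem with weight $e^{t^\alpha}$ (Section 9). The Green's function for this problem is constructed in Appendix A. It relies on the strict concavity of $t^\alpha$, as in the method of Carleman weights [8, Chapter VIII]. It loses a factor $t^{2-3\alpha/2}$ near $\xi=\pm1$ and a factor $t^{1-\alpha}$ elsewhere. The first loss is too large to be absorbed by a potential of size $t^{-1/2}$. However, this potential oscillates and moves marginal frequencies to non-marginal ones. It is therefore enough that the product of the two losses is $o(t)$, which means $\alpha>4/5$.

Since $s<9/8$, we may fix $\eta>0$ and $\alpha$ such that

$$s':=s(1+\eta),\qquad \beta:=2s'-1<\tfrac54,\qquad \tfrac45<\alpha<\tfrac1\beta.\tag{4.1}$$

The constants $C,c>0$ may depend on $f$, $a$, $s$, $\eta$, and $\alpha$. In Sections 5–7 they do not depend on the parameters $m,n,d,\lambda,R$.

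## 5. Gevrey estimates

Let $\rho=r+2t$ and $\Omega_R=\{(x,t): t\ge0,\ \rho\ge R\}$ for $R\ge1$. We have $r\le\rho\le3r$ and

$$\rho(x\pm\tau,t+\tau)\ge\rho(x,t)+\tau/2,\qquad \tau\ge0.\tag{5.1}$$

In particular, $\Omega_R$ contains the integration paths of $J_\pm$. For $d\in\mathbb R$ and $\lambda>0$, define
$$\|g\|_{d,\lambda,R}=\sum_{\gamma\in\mathbb N^2}\frac{\lambda^{|\gamma|}}{(\gamma!)^s}\sup_{\Omega_R}\rho^{d+|\gamma|}|\partial^\gamma g| .$$
We call $d$ the *weight* and $\lambda$ the *radius*, and we omit $\lambda$ and $R$ when they are clear. Leibniz's rule and the definition of $\Omega_R$ give

$$\|g\tilde g\|_{d+\tilde d}\le\|g\|_d\|\tilde g\|_{\tilde d},\qquad \|g\|_d\le R^{-p}\|g\|_{d+p}\quad(p\ge0).\tag{5.2}$$

A function defined near $\mathcal K$ is a *coefficient of weight $d$* if its norm, with suprema taken over $\mathcal K\cap\Omega_1$, is finite for some $\lambda$. Such a function may be used as a factor in (5.2) when the other factor is supported in $\mathcal K$.

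Gevrey classes are invariant under analytic changes of variables. Hence a function that is homogeneous of degree $-d$ and of Gevrey class $s$ in $\theta$ is a coefficient of weight $d$. Since $\ln r$ has weight $-\frac14$, the gradient $\nabla(\nu\ln r)$ has weight $\frac34$. Up to bounded scalar factors, only finitely many coefficients occur below. We fix $\lambda_0\in(0,\frac12)$ so small that they, and the entries of $A^{(1)}$, have finite norms at the radius $2\lambda_0$. All radii will lie in $[\lambda_0/2,2\lambda_0]$.

The operator
$$Sg(x,t)=-\int_1^\infty\tau^{-1/2}g(\tau x,\tau t)\,d\tau$$
satisfies $(E+\frac12)Sg=g$ and preserves the property of being supported in $\mathcal K$.

**Lemma 5.1.** *Let $\lambda'<\lambda$ and $\Lambda=(\lambda-\lambda')^{-1}$.*

(a) *For $|\gamma|\le4$, $\ \|\partial^\gamma g\|_{d+|\gamma|,\lambda'}\le C\Lambda^{s|\gamma|}\|g\|_{d,\lambda}$.*

(b) *For $d\ge1$, $\ \|Mg\|_{d,\lambda'}\le C\Lambda^{s-1}\|g\|_{d,\lambda}$.*

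(c) *For $d\ge1$, $\ \|Sg\|_{d,\lambda}\le\frac2d\|g\|_{d,\lambda}$.*

*Proof.* Shifting the summation index shows that one derivative costs at most $C\sup_j j^s(\lambda'/\lambda)^j\le C\Lambda^s$. Iterating with intermediate radii gives (a).

By (5.1),
$$\sup\rho^{d+|\gamma|}|\partial^\gamma Mg|\le\frac2{d+|\gamma|}\sup\rho^{d+|\gamma|+1}|\partial^\gamma\partial_xg| .$$
The same shift of index now costs at most $C\sup_jj^{s-1}(\lambda'/\lambda)^j\le C\Lambda^{s-1}$, which is (b).

Finally, each term in the norm of $Sg$ is bounded by the corresponding term for $g$ times $\int_1^\infty\tau^{-d-1/2}d\tau\le2/d$. ∎

**Lemma 5.2.** *We have*

$$\begin{aligned}
F_1(A)&=(E+\tfrac12+i\nu)A_1-ir\kappa f(A)_1+r\mathcal E_1A_1-r\mathcal E_1'f(A)_1,\\
F_m(A)&=A_m-q_mf(A)_m+\mathcal E_mA_m-\mathcal E_m'f(A)_m,\qquad m\ge2,
\end{aligned}$$

*where $\mathcal E_m,\mathcal E'_m$, $m\geq 1$, are differential operators of order at most four. Uniformly in $m$, their coefficients have weight $0$, and their zeroth-order coefficients have weight $\frac34$. In $\mathcal E_1$, the zeroth-order coefficient has weight $\frac32$ and the first-order coefficients have weight $\frac34$.*

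*Proof.* Conjugation by $e^{im\Phi}$ replaces $\nabla$ with $\nabla+im\nabla\varphi+im\nabla(\nu\ln r)$. By (3.1), the terms containing only $\nabla\varphi$ add up to $\ell_m$ in $L_m$ and to $-m^2k^2$ in $Q_m$. Every other term of order zero contains either $\nabla(\nu\ln r)$ or a derivative of $\Phi$ of order at least two, and so has weight $\frac34$. All coefficients are polynomials in $m$ of degree at most four, and $m^2(m^2-1)\geq\frac34m^4$ for $m\ge2$. This proves the claims for $m\ge2$ and for $\mathcal E_1'$.

To treat $\mathcal E_1$, we first conjugate by $e^{i\varphi}$. By (3.1), the part of degree $0$ vanishes and
$$e^{-i\varphi}Le^{i\varphi}=i(2W\cdot\nabla+\operatorname{div}W)+L'=\frac{2i\mu}r\Big(E+\frac12\Big)+L',$$
where the coefficient of $\partial^\gamma$ in $L'$ has weight $\max(2-|\gamma|,0)$. Further conjugation by $e^{i\nu\ln r}$ replaces $E$ with $E+i\nu$. It turns $L'$ into an operator whose coefficient of $\partial^\gamma$ has weight $\frac34\max(2-|\gamma|,0)$. ∎

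For amplitude sequences we use the two norms
$$|A|_d=\sum_m2^{|m|}\|A_m\|_d,\qquad N_d(A)=|A^\flat|_d+|A-A^\flat|_{d+1/2}.$$
The inequalities (5.2) hold also for $|\cdot|_d$, and $|A|_d\le N_d(A)\le|A|_{d+1/2}$. In particular, the series $f(A)$ converges if $|A|_{1/2}$ is bounded and $R$ is large.

**Lemma 5.3.** *For all large $R$, we have $N_{1,\lambda_0,R}(F(A^{(1)}))\le C$.*

*Proof.* Up to a term of weight $2$,
$$f(A^{(1)})=f_2H^2+\big(2f_2H(A^{(1)}-H)+f_3H^3\big).$$
The sequence $H^2$ has only the entries $m=0,\pm2$. By the choice of $A_0^{(1)}$ and $A_2^{(1)}$, its contribution cancels the leading terms of $F_0$ and $F_2$. The second term has weight $\frac32$, and by (3.4) its entry $m=1$ equals $\nu h/(r\kappa)$. Since $(E+\frac12)h=0$, this cancels the leading term of $F_1$. By Lemmas 5.1 and 5.2, the remaining terms have weight $1$ for $m=\pm1$ and weight $\frac32$ for the other $m$. ∎

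## 6. The model linear problem

For an amplitude sequence $B$, let
$$D(B)=2f_2\big(hB_0+\bar hB_2+A_0^{(1)}B_1+A_2^{(1)}\bar B_1\big)+3f_3\big(2|h|^2B_1+h^2\bar B_1\big).$$
The leading part of the linearization of $F$ at $A^{(1)}$ is the real-linear operator $\mathcal L$ given by

$$\begin{aligned}
(\mathcal LB)_0&=B_0-4f_2M\operatorname{Re}(\bar hB_1),&(\mathcal LB)_1&=(E+\tfrac12+i\nu)B_1-ir\kappa D(B),\\
(\mathcal LB)_2&=B_2-2f_2q_2hB_1,&(\mathcal LB)_m&=B_m\quad(m\ge3).
\end{aligned}$$

The next lemma shows that $\mathcal L$ can be inverted for amplitudes $a$ of any size.

**Lemma 6.1.** *Let $d\ge1$, $\lambda'<\lambda$, and $\Theta=1+d^{-1}(\lambda-\lambda')^{1-s}$. For each amplitude sequence $G$ with $N_{d,\lambda}(G)<\infty$, the equation $\mathcal LB=G$ has a solution such that*
$$\|B_1\|_{d,\lambda'}\le\frac{C\Theta}dN_{d,\lambda}(G),\qquad N_{d,\lambda'}(B)\le C\Theta^2N_{d,\lambda}(G).$$

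*Proof.* The equations with $m\ne\pm1$ express $B_m$ in terms of $G_m$ and $B_1$. Substitute these expressions into $D(B)$, and use (3.4) and the identity $|h|^2B_1+h^2\bar B_1=2h\operatorname{Re}(\bar hB_1)$. The term $i\nu B_1$ cancels, and the equation for $m=1$ becomes

$$(E+\tfrac12)B_1-ih\,\mathcal M\operatorname{Re}(\bar hB_1)=\tilde G,\tag{6.1}$$

where
$$\mathcal M=r\kappa(2g_0+8f_2^2M),\qquad\tilde G=G_1+2if_2r\kappa(hG_0+\bar hG_2).$$
Define
$$Y=S\tilde G,\qquad B_1=Y+S\big(ih\,\mathcal M\operatorname{Re}(\bar hY)\big).$$
The operator $\mathcal M$ is real and $h$ is homogeneous. Thus the second term in $B_1$ is $ih$ times a real function. It follows that $\operatorname{Re}(\bar hB_1)=\operatorname{Re}(\bar hY)$, so $B_1$ solves (6.1).

We have $\|\tilde G\|_{d,\lambda}\le CN_{d,\lambda}(G)$. Lemma 5.1(b) and (c) then give the bound on $B_1$ at the radius $(\lambda+\lambda')/2$. The bounds on $B_2$ and $B_0$ follow from (5.2) and one more application of Lemma 5.1(b). ∎

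## 7. The $A^{(n)}\to A^{(n+1)}$ transformation

For $n\ge1$, set
$$d_n=\frac{n+3}4,\qquad R_n=Rn^\beta,\qquad \lambda_n=\frac{\lambda_0}2(1+n^{-\eta}),\qquad\lambda_n'=\frac{\lambda_n+\lambda_{n+1}}2 .$$
Then $\lambda_n-\lambda_{n+1}\ge cn^{-1-\eta}$. By Lemma 5.1, when we give up a fixed fraction of this gap, a derivative costs a factor $Cn^{s'}$ and $M$ costs a factor $Cn^{s'-1}$. Since $s'<2$, the number $\Theta$ of Lemma 6.1, for $d=d_n$ and the radii $\lambda_n,\lambda_n'$, is bounded uniformly in $n$.

**Lemma 7.1.** *Fix $C_*>0$. There is a constant $C$ such that the following holds for all large $R$ and all $n\ge1$. Suppose that, on $\Omega_{R_n}$ and at the radius $\lambda_n'$,*
$$N_1(A-A^{(1)})+N_1(B)\le C_*,\qquad N_{d_n}(B)+n\|B_1\|_{d_n}\le\epsilon .$$
*Then $Z=F(A+B)-F(A)-\mathcal LB$ satisfies*
$$N_{d_{n+1},\lambda_{n+1},R_n}(Z)\le CR^{-1/2}R_n^{1/4}\epsilon .$$

*Proof.* Write $d=d_n$ and $\Delta=f(A+B)-f(A)=VB$, where $V=\int_0^1f'(A+\tau B)\,d\tau$. Expanding $f'$ and using (5.2), we find
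$$V=2f_2H+V'+V'',\qquad V'=2f_2(A^{(1)}-H)+3f_3H^2,\qquad |V'|_1+N_1(V'')\le C .$$
We have
$$\Delta-2f_2HB^\flat=2f_2H(B-B^\flat)+(V'+V'')B,\qquad \Delta_1-D(B)=\big(V'(B-B^\flat)+V''B\big)_1.$$
The products $HB^\flat$ and $(V'')^\flat B^\flat$ have no entry $m=1$. Hence

$$|\Delta-2f_2HB^\flat|_{d+1}+\|\Delta_1-D(B)\|_{d+3/2}+|\Delta|_{d+1/2}+\|\Delta_1\|_{d+1}\le C\epsilon.\tag{7.1}$$

By Lemma 5.2, the entries of $Z$ are

$$\begin{aligned}
Z_0&=-M(\Delta-2f_2HB^\flat)_0-M\partial_x^2B_0,\\
Z_1&=-ir\kappa(\Delta_1-D(B))+r\mathcal E_1B_1-r\mathcal E_1'\Delta_1,\\
Z_m&=-q_m(\Delta-2f_2HB^\flat)_m+\mathcal E_mB_m-\mathcal E'_m\Delta_m,\qquad m\ge2.
\end{aligned}$$

Using (7.1) and Lemmas 5.1 and 5.2, we bound each contribution in the norm $N_{d+p}$, at the radius $\lambda_{n+1}$, by $C\epsilon n^{b}$. The exponents are listed below, where $j$ is the number of derivatives.

| Contribution | $p$ | $b$ |
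|---|---|---|
| first term of $Z_m$, $m\ge1$ | $1/2$ | $0$ |
| first term of $Z_0$ | $1/2$ | $s'-1$ |
| $M\partial_x^2B_0$ | $2$ | $3s'-1$ |
| $\mathcal E_mB_m$, $\mathcal E_m'\Delta_m$ $(m\geq2)$ and $r\mathcal E_1'\Delta_1$, with $j=0$ | $3/4$ | $0$ |
| the same terms with $1\le j\le4$ | $j$ | $js'$ |
| $r\mathcal E_1B_1$ with $j=0$ | $1/2$ | $0$ |
| $r\mathcal E_1B_1$ with $j=1$ | $3/4$ | $s'-1$ |
| $r\mathcal E_1B_1$ with $2\le j\le4$ | $j-1$ | $js'-1$ |

The last two rows use $\|B_1\|_d\le\epsilon/n$. Since $\beta=2s'-1$ and $s'>1$, every row satisfies $p\ge\frac12$ and $b\le\beta p$. By (5.2), each contribution is therefore bounded in $N_{d+1/4}$ by
$$C\epsilon n^{\beta p}R_n^{1/4-p}=C\epsilon R^{-p}R_n^{1/4}\le C\epsilon R^{-1/2}R_n^{1/4}.\qquad∎$$

**Lemma 7.2.** *If $R$ is large, then there are amplitude sequences $B^{(n)}$ and $A^{(n+1)}=A^{(n)}+B^{(n)}$ on $\Omega_{R_n}$, $n\geq1$, such that*
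$$N_{1,\lambda_0/2,R_n}(B^{(n)})+N_{1,\lambda_0/2,R_n}(F(A^{(n)}))\le C2^{-n}.$$

*Proof.* Given $A^{(n)}$, set
$$\delta_n=R_n^{1-d_n}N_{d_n,\lambda_n,R_n}(F(A^{(n)})),$$
and let $B^{(n)}$ be the solution of $\mathcal LB^{(n)}=-F(A^{(n)})$ from Lemma 6.1. There is a constant $C_0$ such that, at the radius $\lambda_n'$,
$$N_{d_n}(B^{(n)})+n\|B_1^{(n)}\|_{d_n}\le C_0R_n^{d_n-1}\delta_n .$$
By (5.2), this implies $N_1(B^{(n)})\le C_0\delta_n$.

Lemma 5.3 gives $\delta_1\le C_1$ with $C_1$ independent of $R$. Suppose that $\delta_j\le2^{1-j}C_1$ for $j\le n$. Then Lemma 7.1 applies with $C_*=2C_0C_1$, and its left-hand side is the norm of $Z=F(A^{(n+1)})$. Since $R_{n+1}^{1-d_{n+1}}\le R_n^{3/4-d_n}$, we obtain $\delta_{n+1}\le CC_0R^{-1/2}\delta_n$. For large $R$ this is at most $\delta_n/2$, which closes the induction. ∎

## 8. Global approximation

Fix $R$ as in Lemma 7.2. From now on, constants may depend on $R$. Let $\chi:\mathbb R\to[0,1]$ be smooth with $\chi=0$ on $(-\infty,1]$ and $\chi=1$ on $[2,\infty)$. For $t\ge R$, define
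$$u_a=U[A^{(1)}]+\sum_{n=1}^\infty\chi(\rho/R_n)\,U[B^{(n)}],\qquad\mathcal R=Lu_a-\partial_x^2f(u_a).$$
The sum is locally finite.

**Lemma 8.1.** *For every multi-index $\gamma$, all $x$, and all large $t$,*
$$|\partial^\gamma(u_a-U[H])|\le C_\gamma\rho^{-1},\qquad|\partial^\gamma\mathcal R|\le C_\gamma e^{-c\rho^{1/\beta}} .$$

*Proof.* The derivatives of $\Phi$ of positive order are bounded on $\mathcal K$, and $2^{|m|}$ dominates every power of $m$. Hence $|\partial^\gamma U[B]|\le C_\gamma\rho^{-1}N_{1,\lambda_0/2}(B)$ for every amplitude sequence $B$. The first estimate now follows from Lemma 7.2, because $A^{(1)}-H$ has weight $1$.

Near a point with $2R_n\le\rho<2R_{n+1}$, we have
$$u_a=U[A^{(n)}]+\sum_{j\ge n}\chi(\rho/R_j)U[B^{(j)}].$$
By Lemma 7.2, each derivative of the sum is $O(2^{-n})$. By (3.3) and Lemma 7.2, the same is true of $LU[A^{(n)}]-\partial_x^2f(U[A^{(n)}])$. Thus $|\partial^\gamma\mathcal R|\le C_\gamma2^{-n}$, and $n+1>(\rho/2R)^{1/\beta}$. ∎

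Since $\alpha<1/\beta$, it follows that

$$\|\mathcal R(t)\|_{H^q}+\|x\mathcal R(t)\|_{H^q}\le C_qe^{-2t^\alpha},\qquad q\ge0.\tag{8.1}$$

## 9. The small-norm problem

The function $u=u_a+w$ solves (1.1) if

$$Lw=\partial_x^2\big(f(u_a+w)-f(u_a)\big)-\mathcal R.\tag{9.1}$$

Let $k_0=\min_{\mathcal K}k>0$ and $\eta_0=k_0/4$. Let $\Pi$ be the Fourier projection in $x$ onto $\{||\xi|-1|<\eta_0\}$. With $G$ as in Lemma A.1 and $D_x=-i\partial_x$, define
$$\mathcal Gy(t)=\int_T^\infty G(D_x,t,\tau)\,y(\tau)\,d\tau .$$
This is a right inverse of $L$. For $b\in\{0,5\}$, we use the norms
$$\|w\|_{X_b}=\sup_{t\ge T}t^{-b}e^{t^\alpha}\Big(t^{-\gamma_0}\|\Pi w(t)\|_{H^1}+\|(I-\Pi)w(t)\|_{H^1}\Big),\qquad\gamma_0=\frac12-\frac\alpha4 .$$
All constants in this section are independent of the large parameter $T$.

**Lemma 9.1.** *Suppose that multiplication by $V(\cdot,t)-2f_2U[H](\cdot,t)$ has norm $O(t^{-1})$ on $H^1$. Then, for $b\in\{0,5\}$,*
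$$\|\mathcal G\partial_x^2(Vw)\|_{X_b}\le CT^{1-5\alpha/4}\|w\|_{X_b}.$$

*Proof.* The operator $V$ has norm $O(t^{-1/2})$ on $H^1$. We first show that

$$\|\Pi V\Pi\|_{H^1\to H^1}\le Ct^{-1}.\tag{9.2}$$

Choose an even function $\zeta\in C_c^\infty(\mathbb R)$ that equals $1$ near $\{|\xi|\le2\eta_0\}\cup\{||\xi|-2|\le2\eta_0\}$ and vanishes for $k_0\le|\xi|\le1$. The first set contains all differences of frequencies selected by $\Pi$. Thus $\Pi\, U[H]\,\Pi=\Pi\,(\zeta(D_x)U[H])\,\Pi$.

Let $v=he^{i\Phi}$, and let $\mathsf k$ be a smooth function of $\theta$ that equals $\varphi_x$ on $\mathcal K$. Then
$$v_x=i\mathsf kv+O(t^{-3/2}\ln t),\qquad \mathsf k_x=O(t^{-1}),\qquad v=O(t^{-1/2}).$$
Differentiating $v(x-y)e^{iy\mathsf k(x)}$ with respect to $y$, we infer that
$$v(x-y)=v(x)e^{-iy\mathsf k(x)}+O\big((1+y^2)t^{-3/2}\ln t\big).$$
Integration against the inverse Fourier transform of $\zeta$ gives $\zeta(D_x)v=\zeta(\mathsf k)v+O(t^{-3/2}\ln t)$, and $\zeta(\mathsf k)v=0$. Since $U[H]=2\operatorname{Re}v$, and the $L^2$- and $H^1$-norms are equivalent on the range of $\Pi$, this proves (9.2).

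Now let $\|w\|_{X_b}=1$. By (9.2) and $\gamma_0<\frac12$,
$$\|\Pi(Vw)\|_{H^1}\le Ct^{b-1/2}e^{-t^\alpha},\qquad\|(I-\Pi)(Vw)\|_{H^1}\le Ct^{b+\gamma_0-1/2}e^{-t^\alpha}.$$
Apply Lemma A.1(a) to the first term and Lemma A.1(b) to the second. Using (A.1), we get
$$\|\Pi\mathcal G\partial_x^2(Vw)\|_{H^1}\le Ct^{b+3/2-3\alpha/2}e^{-t^\alpha},\qquad\|(I-\Pi)\mathcal G\partial_x^2(Vw)\|_{H^1}\le Ct^{b+\gamma_0+1/2-\alpha}e^{-t^\alpha}.$$
The lemma follows because $\frac32-\frac{3\alpha}2-\gamma_0=\gamma_0+\frac12-\alpha=1-\frac{5\alpha}4<0$. ∎

**Lemma 9.2.** *If $T$ is large, then the map*
$$\Psi(w)=\mathcal G\Big(\partial_x^2\big(f(u_a+w)-f(u_a)\big)-\mathcal R\Big)$$
*has a real-valued fixed point with $\|w\|_Y:=\|w\|_{X_0}+\|xw\|_{X_5}\le1$.*

*Proof.* We work in the Banach space of real functions $w$ such that $w,xw\in C([T,\infty);H^1)$ and $\|w\|_Y<\infty$. For $w,\tilde w$ in its unit ball,
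$$f(u_a+w)-f(u_a+\tilde w)=V(w-\tilde w),\qquad V=\int_0^1f'\big(u_a+\tilde w+\tau(w-\tilde w)\big)d\tau .$$
By Lemma 8.1, $f'(u_a)-2f_2U[H]$ is $O(t^{-1})$ in $W^{1,\infty}$. Moreover, $V-f'(u_a)$ is $O(t^{\gamma_0}e^{-t^\alpha})$ in the algebra $H^1$. Hence Lemma 9.1 applies to $V$.

We have $x\mathcal G\partial_x^2=\mathcal G\partial_x^2x+\mathcal G'$, where $\mathcal G'$ has the symbol $-i\partial_\xi(\xi^2G)$. Lemma A.1(d) and (A.1) give
$$\|\mathcal G'(V(w-\tilde w))(t)\|_{H^1}\le Ct^4e^{-t^\alpha}\|w-\tilde w\|_{X_0}.$$
Combining this with Lemma 9.1 for $w-\tilde w$ and for $x(w-\tilde w)$, we obtain
$$\|\Psi(w)-\Psi(\tilde w)\|_Y\le C\big(T^{1-5\alpha/4}+T^{-1}\big)\|w-\tilde w\|_Y .$$
Finally, (8.1), (A.1), and Lemma A.1(a), (d) show that $\|\Psi(0)\|_Y\le CT^{-1}$. Since $\alpha>4/5$, the map $\Psi$ is a contraction of the unit ball for large $T$. ∎

## 10. Asymptotics of $u$

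The fixed point $w$ satisfies (9.1) in the sense of distributions. We claim that

$$\|w(t)\|_{H^q}\le C_qt^{\gamma_0}e^{-t^\alpha},\qquad q\ge1,\ t\geq T.\tag{10.1}$$

This holds for $q=1$. Suppose that it holds for some integer $q$. All derivatives of $u_a$ are bounded, so $f(u_a+w)-f(u_a)$ obeys the same bound, as does $\mathcal R$. By Lemma A.1(c), the part of $w=\Psi(w)$ with $|\xi|\ge2$ then satisfies (10.1) with $q+1$ in place of $q$. The part with $|\xi|\le2$ does so trivially. This proves (10.1).

Equation (9.1) now shows that $w_{tt}$ is locally bounded in every $H^q$. Differentiating (9.1) repeatedly, we get $w\in C^\infty([T,\infty);H^q)$ for all $q$. Hence $u=u_a+w$ is a smooth real solution of (1.1).

By Lemma 9.2 and Sobolev embedding,
$$(1+|x|)|w(x,t)|\le Ct^6e^{-t^\alpha},$$
so $w=O(r^{-1})$. Together with Lemma 8.1, this gives (2.2). The assertions about the error term in $H^q$ follow from (10.1), Lemma 8.1, and the bound $\|\rho^{-1}\|_{L^2(dx)}\le Ct^{-1/2}$.

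If $a(0)=a(\pi)=0$, then $|a|\le Ct/r$. In that case every derivative of $U[H]$ is $O((t+\ln r)r^{-3/2})$, so $U[H]\in C^\infty([T,\infty);H^q)$. Theorem 2.1 is proved. ∎

## Appendix A. The Green's function

Let $\psi(t)=t^\alpha$ and
$$\Gamma(t,\tau)=\exp\Big(-\tfrac{\alpha(1-\alpha)}2(t-\tau)^2\max(t,\tau)^{\alpha-2}\Big).$$
For $b\in\mathbb R$ and $t\ge1$,

$$\int_1^\infty\tau^b\,\Gamma(t,\tau)\,d\tau\le C_bt^{b+1-\alpha/2},\qquad\int_1^\infty\tau^be^{-|\psi(t)-\psi(\tau)|}d\tau\le C_bt^{b+1-\alpha}.\tag{A.1}$$

Indeed, for $t/2\le\tau\le2t$ the kernels are bounded by $e^{-c(t-\tau)^2t^{\alpha-2}}$ and $e^{-c|t-\tau|t^{\alpha-1}}$, respectively. For all other $\tau$, both are bounded by $e^{-c\max(t,\tau)^\alpha}$.

**Lemma A.1.** *Let $\eta_0\in(0,\frac14]$ and let $T$ be large. There is a real function $G(\xi,t,\tau)$, even and smooth in $\xi$ and continuous in $t,\tau\ge T$, such that*
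$$(\partial_t^2+\xi^2-\xi^4)G=\delta(t-\tau).$$
*With constants independent of $T$, the function $\tilde G=e^{\psi(t)-\psi(\tau)}G$ satisfies:*

(a) *$|\tilde G|\le C\tau^{1-\alpha}\Gamma$ for all $\xi$;*

(b) *$\xi^2|\tilde G|\le Ce^{-|\psi(t)-\psi(\tau)|}$ for $||\xi|-1|\ge\eta_0$;*

(c) *$|\xi|^3|\tilde G|\le C|t-\tau|^{-1/2}e^{-|t-\tau|}$ for $|\xi|\ge2$;*

(d) *$|\partial_\xi\tilde G|+|\partial_\xi(\xi^2\tilde G)|\le C(t+\tau)^3\Gamma$ for all $\xi$.*

*Proof.* Let $P=\xi^2-\xi^4$, $\sigma=\sqrt{\max(-P,0)}$, and $y=|t-\tau|$. The functions
$$G^1=\mathbf 1_{t<\tau}\frac{\sin(\sqrt P\,y)}{\sqrt P},\qquad G^2=-\frac{e^{-\sigma y}}{2\sigma}\quad(\sigma>0)$$
are both fundamental solutions, and $G^1$ is entire in $P$. With $\chi$ as in Section 8, define
$$G=(1-\vartheta)G^1+\vartheta G^2,\qquad\vartheta=\chi\big(1+\tau(\sigma-\psi'(\tau))\big).$$
Since $\vartheta$ does not depend on $t$, this is again a fundamental solution. We have $\sigma\ge\psi'(\tau)$ on the support of $\vartheta$, and $\sigma\le\sigma_*:=\psi'(\tau)+1/\tau$ on the support of $1-\vartheta$. Taylor's formula gives

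$$e^{\psi(t)-\psi(\tau)}\le e^{\psi'(\tau)(t-\tau)}\,\Gamma(t,\tau).\tag{A.2}$$

(a) On the support of $\vartheta$, we have $|G^2|\le e^{-\psi'(\tau)y}/(2\psi'(\tau))$. On the support of $1-\vartheta$, and for $t<\tau$, we have $y\le\tau$ and hence
$$|G^1|\le\frac{\sinh(\sigma_*y)}{\sigma_*}\le\frac{e^{1+\psi'(\tau)y}}{2\psi'(\tau)} .$$
In both cases (A.2) gives the claim.

(b) If $|\xi|\le1-\eta_0$, then $G=G^1$ vanishes for $t\geq\tau$, and $\xi^2|G|\le|\xi|/\sqrt{1-\xi^2}\le C$. If $|\xi|\ge1+\eta_0$ and $T$ is large, then $\sigma\ge2(\psi'(T)+1/T)$. In this case $G=G^2$ and $|\psi(t)-\psi(\tau)|\le\sigma y/2$. Since $\xi^2/\sigma\le C$, the claim follows.

(c) For $|\xi|\ge2$, the same observations give $|\xi|^3|\tilde G|\le C|\xi|e^{-\sigma y/2}$, and $\sigma/2\ge1+c\xi^2$.

(d) For $|\xi|\ge2$, we have
$$|\partial_\xi G|+|\partial_\xi(\xi^2G)|\le C(1+\sigma y)e^{-\sigma y}\le Ce^{-\sigma y/2},$$
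and (A.2) applies. Now let $|\xi|\le2$. On the support of $\vartheta$, we have $|\partial_\xi\sigma|\le C/\sigma\le C\tau$. Hence $|\partial_\xi\vartheta|\le C\tau^2$ and $|\partial_\xi G^2|\le C\tau(t+\tau)|G^2|$ there. On the support of $1-\vartheta$,
$$|\partial_\xi G^1|\le C\,\mathbf 1_{t<\tau}\,y^3\cosh(\sigma y)\le C\,\mathbf 1_{t<\tau}\,\tau^3e^{\psi'(\tau)y}.$$
The claim follows from (A.2) and the bounds used in (a). ∎
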